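# Local geodesically convex functionals for the Hellinger–Kantorovich distance and its spherical version

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liero, Mielke, and Savaré found the condition under which $\int E(c)\,dx$ is geodesically $\lambda$-convex for the Hellinger–Kantorovich distance $\mathsf{HK}$. We determine all geodesically $\lambda$-convex functionals that are lower semicontinuous, additive on measures with disjoint supports, and finite at some nonzero measure in each ball. No integral form, smoothness, or translation invariance is assumed. These functionals are exactly the internal energies with an integrand $E(x,c)$ satisfying an explicit finite-dimensional convexity condition. We also show that, on every convex domain, the optimal convexity constant of an internal energy for the spherical distance equals the one for $\mathsf{HK}$ minus twice the supremum of the recession slope. This answers a question of Laschos and Mielke.

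## 1 Introduction

The Hellinger–Kantorovich distance of [LMS16, LMS18, KMV16, CPSV18] compares measures of different mass by combining transport with growth and decay. Throughout, $\Omega\subset\mathbb R^d$ is closed and convex with nonempty interior $\Omega^\circ$, and $\mathcal M(\Omega)$ is the space of finite nonnegative Borel measures on $\Omega$. A functional $\mathscr F:\mathcal M(\Omega)\to(-\infty,\infty]$ is *geodesically $\lambda$-convex* if

$$\mathscr F(\mu_t)\le(1-t)\mathscr F(\mu_0)+t\mathscr F(\mu_1)-\tfrac\lambda2t(1-t)\mathsf{HK}^2(\mu_0,\mu_1),\qquad 0<t<1,\tag{1.1}$$

along every geodesic. It is *weakly* geodesically $\lambda$-convex if any two measures of finite energy are joined by some geodesic satisfying (1.1).

Liero, Mielke, and Savaré [LMS23, Thm. 7.2] proved the counterpart for $\mathsf{HK}$ of McCann's theorem [McC97]. For convex $E$ with $E(0)=0$, the energy $\int E(c)\,dx$, completed by its recession term, is geodesically $\lambda$-convex if

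$$(\rho,\gamma)\mapsto(\rho/\gamma)^dE(\gamma^{d+2}/\rho^d)-\tfrac\lambda2\gamma^2\quad\text{is convex on }(0,\infty)^2.\tag{1.2}$$

Their additional monotonicity condition in $\rho$ is automatic for such $E$. They also proved necessity for $E$ of class $C^2$ [LMS23, Thm. 7.5]. Here we drop the assumption that the functional has this form.

### 1.1 Classification of local functionals

We assume only the following.

- **(F1)** $\mathscr F$ is lower semicontinuous (l.s.c.) for weak convergence.
- **(F2)** $\mathscr F(\mu+\nu)=\mathscr F(\mu)+\mathscr F(\nu)$ whenever $\mu$ and $\nu$ have disjoint supports.
- **(F3)** Every open ball contained in $\Omega$ contains the support of some $\mu\ne0$ with $\mathscr F(\mu)<\infty$.

These assumptions allow dependence on position, on derivatives of the density, and on singular reference measures. Our main result, Theorem 6.1, states that such an $\mathscr F$ is geodesically $\lambda$-convex, in either sense, if and only if it is an internal energy

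$$\mathscr E(\mu)=\int_\Omega E(x,c(x))\,dx+\int_\Omega E'_\infty(x)\,d\mu^\perp,\qquad\mu=c\mathcal L^d+\mu^\perp,\quad\mu^\perp\perp\mathcal L^d,\tag{1.3}$$

whose integrand is admissible (Definition 3.1) and satisfies the condition below. Here $E'_\infty(x)=\lim_{c\to\infty}E(x,c)/c$.

> **Condition $(\mathrm N_\lambda)$.** The function
> $$t\mapsto(\rho/\gamma)^dE\big(X,\gamma^{d+2}/\rho^d\big)-\tfrac\lambda2\gamma^2$$
> is convex along every solution $(X,\rho,\gamma):[0,1]\to\Omega\times(0,\infty)^2$ of
> $$\frac d{dt}(\gamma^2\dot X)=0,\qquad\ddot\gamma=|\dot X|^2\gamma,\qquad\ddot\rho=\Big(1-\frac4d\Big)|\dot X|^2\rho.\tag{1.4}$$

The solutions with constant $X$ give (1.2) at each point. The other solutions govern the dependence on $x$.

### 1.2 Convexity on the sphere

The probability measures $\mathcal P(\Omega)$ carry the spherical distance $\mathsf{SHK}=2\arcsin(\mathsf{HK}/2)$ of [LM19]. Laschos and Mielke asked which internal energies are geodesically semiconvex for it [LM26, Sec. 1]. Theorem 7.1 gives the answer, also for integrands that depend on $x$ or take the value $+\infty$. If $\mathscr E$ is finite at more than one probability measure, the optimal constants satisfy

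$$\lambda_{\mathsf{SHK}}(\mathscr E)=\lambda_{\mathsf{HK}}(\mathscr E)-2\sup_\Omega E'_\infty,\tag{1.5}$$

where the value $-\infty$ means that semiconvexity fails.

### 1.3 Related work and scope

The closest work after [LMS23] is that of Laschos [Las26], on real-valued integrands $E(c)$. He obtains the converse part of the theorem of [LMS23] from weak convexity, and shows that weak and strong convexity agree for these energies on compact domains. On the sphere he proves the inequality "$\ge$" in (1.5). His necessary conditions on the sphere require $\operatorname{diam}\Omega>\pi/2$. They are the bound $\lambda\le2(E'(0+)-E'_\infty)$ when $E'(0+)$ is finite, and a classification of the powers $-c^q$ on compact domains [Las26, Thms. 3.13, 3.16].

Potential energies were characterized in [LMS16, Prop. 20]. For the one-dimensional Wasserstein distance, integrands depending on $x$ appear in [DM14]. Integral representations of functionals that are additive on all mutually singular measures go back to Bouchitté and Buttazzo [BB92]. We derive this stronger additivity from geodesic convexity.

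Three further ideas guided the proof: Borell's theorem that convex measures have densities [Bor75], Kuczma's regularization of almost convex functions [Kuc70], and the local-to-global property of the reduced curvature-dimension condition [BS10]. The structure of geodesics is taken from [LMS23].

None of (F1)–(F3) can be omitted (Remark 6.3). Assumption (F3) excludes functionals that blow up at vacuum, such as the one-dimensional Wasserstein examples of [CS09]. We make no claim about those.

**Main notation.** We write $\mathscr M(\mu)=\mu(\Omega)$, $(T,q)_\star\mu=T_\sharp(q^2\mu)$, and $\cos_{\pi/2}r=\cos(\min\{r,\pi/2\})$. Weak convergence is tested with bounded continuous functions.

## 2 The Hellinger–Kantorovich distance and its geodesics

### 2.1 Plans and potentials

A *plan* between $\mu_0$ and $\mu_1$ is a finite measure $\Pi$ on quadruples $(x_0,r_0,x_1,r_1)\in(\mathbb R^d\times[0,\infty))^2$ with $(x_i,r_i)_\star\Pi=\mu_i$. By [LMS23, Thm. 2.5],

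$$\mathsf{HK}^2(\mu_0,\mu_1)=\mathscr M(\mu_0)+\mathscr M(\mu_1)-2\max_\Pi\int r_0r_1\cos_{\pi/2}|x_0-x_1|\,d\Pi.\tag{2.1}$$

This distance is geodesic and metrizes weak convergence [LMS18]. Along every geodesic [LMS16, Prop. 19],

$$\mathscr M(\mu_t)=(1-t)\mathscr M(\mu_0)+t\mathscr M(\mu_1)-t(1-t)\mathsf{HK}^2(\mu_0,\mu_1).\tag{2.2}$$

Subtracting $\frac\lambda2\mathscr M$ therefore reduces (1.1) to the case $\lambda=0$.

Let $\sigma_i\ge0$ be finite Borel functions on sets of full $\mu_i$-measure, with $\sigma_0(x_0)\sigma_1(x_1)\ge\cos^2_{\pi/2}|x_0-x_1|$. The integrand in (2.1) is then at most $\frac12(\sigma_0r_0^2+\sigma_1r_1^2)$, whose integral does not depend on $\Pi$. Equality means

$$\sigma_0(x_0)r_0^2=\sigma_1(x_1)r_1^2=r_0r_1\cos_{\pi/2}|x_0-x_1|\qquad\Pi\text{-a.e.}\tag{2.3}$$

If one plan satisfies (2.3), we call $\sigma_0,\sigma_1$ *potentials*, and (2.3) then characterizes all optimal plans. Potentials always exist [LMS23, Thms. 2.10, 2.14].

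### 2.2 Geodesic curves

A *cone geodesic* is a solution $(X,\gamma):[0,1]\to\mathbb R^d\times(0,\infty)$ of the first two equations in (1.4). Equivalently, $X$ moves on a line with arclength $\vartheta$, and $\gamma e^{i\vartheta}$ is affine in $t$. Thus $L:=|X_1-X_0|<\pi$, and the curve is determined smoothly by its endpoints. Put

$$\mathsf D=\gamma^2\frac d{dt},\qquad k=\gamma^2|\dot X|.$$

The number $k$ is constant. For $w=\rho/\gamma$, the last equation in (1.4) becomes

$$\mathsf D^2w+\tfrac4dk^2w=0.\tag{2.4}$$

In the time variable $\int\gamma^{-2}dt$, the operator $\mathsf D^2+\beta k^2$ with $\beta\ge0$ has constant coefficients. Its kernel contains a function positive on $[0,1]$ exactly when $\sqrt\beta L<\pi$. In that case the Dirichlet problem is uniquely solvable, depends continuously on the data, and obeys the comparison principle.

**Theorem 2.1 (The geodesic flow, [LMS23]).** *Let $(\mu_t)$ be a geodesic, $0<s<1$, and $S=\operatorname{supp}\mu_s$. There are maps $(T_t,q_t):S\to\mathbb R^d\times[0,\infty)$, continuous in $t\in[0,1]$, with $(T_s,q_s)=(\mathrm{id},1)$, $\mu_t=(T_t,q_t)_\star\mu_s$, and the following properties.*

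1. *If $q_0(x)q_1(x)>0$, then $t\mapsto(T_t(x),q_t(x))$ is a cone geodesic. If $q_i(x)=0$ for an $i\in\{0,1\}$, then $T_t(x)=x$, $q_t(x)=|t-i|/|s-i|$, and $\operatorname{dist}(x,\operatorname{supp}\mu_i)\ge\pi/2$.*
2. *The functions $q_t$ are continuous and uniformly bounded. The map $T_t$ is bi-Lipschitz for $0<t<1$, and $T_i$ is locally Lipschitz on $\{q_i>0\}$ for $i=0,1$.*
3. *For $\mathcal L^d$-a.e. $x\in\{q_0q_1>0\}$, the function $\delta_t=\det DT_t(x)$ is continuous on $[0,1]$, and positive and smooth in $(0,1)$. There $w=\delta^{1/d}$ satisfies $\mathsf D^2w+\frac4dk^2w\le0$.*
4. *The plan $(T_0,q_0,T_1,q_1)_\sharp\mu_s$ is optimal, and $|T_0-T_1|\le\pi/2$ holds $\mu_s$-a.e.*

The representation and assertions (1) and (2) are contained in [LMS23, Thms. 3.3, 4.3, 5.1, 5.2]. Assertion (3) follows from their explicit formula for $T_t$, their Theorem 4.8, and the computation in their Proposition 5.7.

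For (4), their Theorem 5.2 says that $(T_1,q_1)$ is optimal from $\mu_s$ to $\mu_1$. Cone geodesics have constant speed, so the endpoint plan, evaluated with the untruncated cosine, costs $(1-s)^{-2}\mathsf{HK}^2(\mu_s,\mu_1)=\mathsf{HK}^2(\mu_0,\mu_1)$. Comparison with (2.1) gives both claims.

In particular, geodesics with endpoints in $\mathcal M(\Omega)$ stay there, and $t^2\mu$ is the only geodesic from $0$ to $\mu$. Since locally Lipschitz maps preserve null sets, (1) and (2) also give

$$\mu_0\ll\mathcal L^d,\quad\operatorname{supp}\mu_0=\Omega\quad\Longrightarrow\quad\mu_s\ll\mathcal L^d\ \text{ for }s<1.\tag{2.5}$$

**Lemma 2.2 (Concentrated measures).** *Let $|x_0-x_1|\le1$, and let $\alpha_0,\alpha_1$ have equal positive mass and supports in $B_r(x_0)$ and $B_r(x_1)$, with $r\le1/10$. Then $\sigma_i=\cos|x_0-x_1|+O(r)$ holds $\alpha_i$-a.e. Along every geodesic, $\alpha_t$ is supported within distance $O(r)$ of $X_t$, where $(X,\gamma)$ is the cone geodesic from $(x_0,1)$ to $(x_1,1)$. The constants are universal.*

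*Proof.* On the product of the supports, $\cos|y_0-y_1|=(1+O(r))\cos|x_0-x_1|>0$, so the potentials are positive. By (2.3), for $\alpha_0$-a.e. $y_0$ there is $y_1$ with $\sigma_0(y_0)\sigma_1(y_1)=\cos^2|y_0-y_1|$. The inequality at $(y_0',y_1)$ gives $\sigma_0(y_0)\le(1+O(r))\sigma_0(y_0')$.

Thus $\sigma_0$, and likewise $\sigma_1$, is constant up to a factor $1+O(r)$. By (2.3), $\int\sigma_0\,d\alpha_0=\int\sigma_1\,d\alpha_1$, and the masses agree. This proves the first claim. Now (2.3) gives $r_1=(1+O(r))r_0$ for every optimal plan, and Theorem 2.1 gives the second claim. ∎

## 3 Discussion of the convexity condition

**Definition 3.1 (Admissible integrands).** A function $E:\Omega\times[0,\infty)\to(-\infty,\infty]$ is *admissible* if:

- **(E1)** $E$ is l.s.c., convex in $c$, and $E(\cdot,0)=0$;
- **(E2)** for each $x\in\Omega^\circ$ there is $c>0$ with $E(x,c)<\infty$;
- **(E3)** $E(x,c)\ge-\psi(x)-Cc$ for a constant $C$ and an integrable $\psi:\Omega\to[0,\infty)$.

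The integrands of [LMS23, Thm. 7.2] are admissible. We mostly work with the energy per unit mass,

$$g(x,c)=E(x,c)/c,\qquad g(x,\infty)=E'_\infty(x).$$

It is nondecreasing in $c$ and l.s.c. on $\Omega\times(0,\infty]$. If we give $\mu$ the density $c=\infty$ on a null set carrying $\mu^\perp$, then

$$\mathscr E(\mu)=\int g(x,c(x))\,d\mu.\tag{3.1}$$

In particular, $\nu\le\mu$ and $\mathscr E(\mu)<\infty$ imply $\mathscr E(\nu)<\infty$. Condition $(\mathrm N_0)$ says that

$$e(t)=\gamma^2g(X,\gamma^2/w^d)\tag{3.2}$$

is convex for every cone geodesic in $\Omega$ and every positive solution $w$ of (2.4).

**Lemma 3.2 (Basic properties).** *For admissible $E$, the functional $\mathscr E$ satisfies (F1)–(F3) and is finite at some absolutely continuous measure with a.e. positive density.*

*Proof.* Property (F2) is clear. For $x\in\Omega^\circ$, let $n(x)\ge1$ be the least integer with $g(x,1/n)\le n$. The density $c=e^{-|x|}/n(x)$ satisfies $E(x,c)\le e^{-|x|}$. Its restrictions give (F3).

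The perspective function $\delta E(x,m/\delta)$, extended by $mE'_\infty(x)$ at $\delta=0$, is jointly l.s.c. and sublinear in $(\delta,m)$. On bounded subsets of $\Omega$ it is at least $-C(\delta+m)$. Reshetnyak's theorem [AFP00, Thm. 2.38], applied to $(\mathcal L^d,\mu)$, shows that (1.3) is l.s.c. after inserting a compactly supported continuous cutoff. By (E3), $\mathscr E+C\mathscr M+\int\psi$ is the supremum of its cut-off versions. This gives (F1). ∎

### 3.1 Smooth integrands

**Proposition 3.3 (Matrix form).** *Let $E$ be admissible and of class $C^2$ on $\Omega\times(0,\infty)$. Put $\varepsilon_j=c^j\partial_c^jE$ and $P=\varepsilon_1-\varepsilon_0$. Then $(\mathrm N_\lambda)$ holds if and only if, for all $(x,c)$,*

$$\begin{pmatrix}\varepsilon_2-\frac{d-1}dP&\varepsilon_2-\frac12P&\nabla_xP^\top\\ \varepsilon_2-\frac12P&\varepsilon_2+\frac12\varepsilon_1-\frac\lambda4c&\nabla_x(\varepsilon_1-\frac12\varepsilon_0)^\top\\ \nabla_xP&\nabla_x(\varepsilon_1-\frac12\varepsilon_0)&D_x^2E+(6\varepsilon_1-4\varepsilon_0-\lambda c)I\end{pmatrix}\ge0.\tag{3.3}$$

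*Proof.* Replacing $E$ by $E-\lambda c/2$, we may take $\lambda=0$. Put $\delta=w^d$, $c=\gamma^2/\delta$, $p=\dot\delta/\delta$, $u=-2\dot\gamma/\gamma$, and $v=-\dot X$. System (1.4) gives

$$\dot c=-(p+u)c,\quad\dot p=up-p^2/d-4|v|^2,\quad\dot u=u^2/2-2|v|^2,\quad\dot v=uv.$$

Hence $\dot e=-\delta(pP+u\varepsilon_1+v\cdot\nabla_xE)$. Differentiating again shows that $\ddot e/\delta$ is the quadratic form (3.3) at $(p,u,v)$. At an interior point of $\Omega$, the values of $c,p,u,v$ can be prescribed freely. ∎

The upper left $2\times2$ block is the matrix of [LMS23] for $E-\lambda c/2$. For integrands linear in $c$, (3.3) reduces to the criterion of [LMS16].

**Example 3.4 (Weighted powers).** Let $E=h(x)c^m$ with $m>1$ and $0<h\in C^2(\Omega)$, and put $n=d(m-1)+2m$. Taking the Schur complement in (3.3) shows that $(\mathrm N_0)$ is equivalent to

$$D^2(h^{1/n})+\frac{6m-4}n\,h^{1/n}I\ge0.$$

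### 3.2 A comparison lemma

**Lemma 3.5.** *Assume (E1), (E2), and $(\mathrm N_0)$, and let $0<s<1$.*

1. *We have $g(x,c)\le s^{-1}g(x,c/s^2)$ for $x\in\Omega$ and $c\in(0,\infty]$. In particular, $E'_\infty\ge0$.*
2. *Let $(X,\gamma)$ be a cone geodesic in $\Omega$ with $L\le\pi/2$. Let $w\in C[0,1]\cap C^2(0,1)$ satisfy $w\ge0$ and $\mathsf D^2w+\frac4dk^2w\le0$. Then the function (3.2) satisfies $e(s)\le(1-s)e(0)+se(1)$.*

*Proof.* *Assertion (1).* Let $c$ and the right-hand side be finite. Apply $(\mathrm N_0)$ with $X=x$, $w=1$, and $\gamma$ affine from $\epsilon$ to $\sqrt c/s$. For small $\epsilon$ we have $e(0)\le\epsilon^2g(x,c/s^2)$. Let $\epsilon\downarrow0$ and use lower semicontinuity. The case $c=\infty$ follows by taking limits.

*Assertion (2).* Suppose first that $2L/\sqrt d<\pi$. Let $w^\epsilon$ solve (2.4) with boundary values $w(i)+\epsilon$. Then $w^\epsilon>0$, and $\lim_{\epsilon\downarrow0}w^\epsilon\le w$ by comparison. Apply $(\mathrm N_0)$ to $w^\epsilon$. Monotonicity and lower semicontinuity of $g$ give the claim in the limit.

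The remaining case is $d=1$ and $L=\pi/2$, say $X_0=0$ and $X_1=\pi/2$. Sturm comparison with $\sin2X$ forces $w(0)=w(1)=0$. We may therefore assume that $E'_\infty$ is finite at $0$ and $\pi/2$, and it suffices to treat $w\equiv0$.

For $\beta>0$, let $e_\beta$ be (3.2) with $w=\beta\sin2X$. By the first case, $e_\beta$ is convex on every proper closed subinterval of $[0,1]$. It is finite at both endpoints, so it is finite either at all interior times or at none. Put $\kappa(x)=\sup\{c:E(x,c)<\infty\}$. It follows that

$$\kappa(X)\sin(2X)/\gamma^2\in(0,\infty]\quad\text{is constant on }(0,1).$$

This holds for every cone geodesic over $[0,\pi/2]$. These satisfy $1/\gamma=\gamma_0^{-1}\cos X+\gamma_1^{-1}\sin X$ with arbitrary $\gamma_0,\gamma_1>0$, so $\kappa=\infty$ on $(0,\pi/2)$. Thus $e_\beta$ is finite, and hence convex, on all of $[0,1]$. Let $\beta\downarrow0$. ∎

## 4 From locality to an integral representation

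In this section $\mathscr F$ satisfies (F1)–(F3) and is weakly geodesically $0$-convex. Then $\mathscr F(0)=0$, and uniqueness of geodesics from $0$ gives

$$\mathscr F(t^2\mu)\le t\mathscr F(\mu),\qquad0<t\le1.\tag{4.1}$$

### 4.1 Splitting a measure

The idea is to let a geodesic separate a measure into two parts with disjoint supports.

**Proposition 4.1 (Superadditivity).** *For all $\mu^1,\mu^2\in\mathcal M(\Omega)$,*
$$\mathscr F(\mu^1)+\mathscr F(\mu^2)\le\mathscr F(\mu^1+\mu^2).$$

*Proof.* We may assume that $\mu=\mu^1+\mu^2$ is nonzero and has finite energy.

*Step 1: Target measures.* We choose $\nu_n^j\to\mu^j$ and $\epsilon_n>0$ such that, with $\nu_n=\nu_n^1+\nu_n^2$:

- $\nu_n^1$ and $\nu_n^2$ have disjoint supports;
- every point of $\Omega$ lies within distance $1$ of $\operatorname{supp}\nu_n$;
- $\mathscr F(\epsilon_n\nu_n)<\infty$.

To do so, approximate $\mu^1$ and $\mu^2$ by finitely many atoms at distinct interior points. Replace each atom by a multiple of a measure from (F3), using small disjoint closed balls. To obtain the second property, add to $\nu_n^1$ measures from (F3) in a locally finite family of further disjoint balls. By (4.1), these can be scaled so that their masses and the positive parts of their energies have sum at most $1/n$. For small $\epsilon_n$, the third property follows from (4.1), (F2), and (F1).

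*Step 2: Separation.* Take a geodesic $(\mu_t)$ from $\mu$ to $\epsilon_n\nu_n$ satisfying (1.1), and apply Theorem 2.1 with $s=1/2$. By assertion (1) there, $q_1>0$ on $S$. Thus $T_1$ is continuous and maps $S$ into $\operatorname{supp}\nu_n$. The sets $A_j=T_1^{-1}(\operatorname{supp}\nu_n^j)$ partition $S$ into two closed sets.

Put $\mu_{n,t}^j=(T_t,q_t)_\star(\mu_s|_{A_j})$. For $0<t<1$, these two measures have disjoint supports because $T_t$ is bi-Lipschitz. Therefore

$$\mathscr F(\mu^1_{n,t})+\mathscr F(\mu^2_{n,t})=\mathscr F(\mu_t)\le(1-t)\mathscr F(\mu)+t\mathscr F(\epsilon_n\nu_n).$$

Letting $t\downarrow0$ gives $\mathscr F(\mu^1_{n,0})+\mathscr F(\mu^2_{n,0})\le\mathscr F(\mu)$.

*Step 3: The limit.* By (2.1), replacing $q_1$ by $\epsilon_n^{-1/2}q_1$ in the endpoint plan gives an optimal plan from $\mu$ to $\nu_n$. Restricting it to the sets $A_j$ yields

$$\sum_j\mathsf{HK}^2(\mu^j_{n,0},\nu^j_n)\le\mathsf{HK}^2(\mu,\nu_n)\to0.$$

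Hence $\mu^j_{n,0}\to\mu^j$, and (F1) completes the proof. ∎

By (F1), $\mathscr F\ge-1$ on measures of sufficiently small mass. Proposition 4.1 therefore gives

$$\mathscr F(\mu/n)\le\mathscr F(\mu)/n\quad(n\in\mathbb N),\qquad\mathscr F\ge-C(1+\mathscr M).\tag{4.2}$$

Together with (F1) at $\mu$ and at $0$, it also gives

$$\mu_n\le\mu,\quad\mathscr M(\mu-\mu_n)\to0\quad\Longrightarrow\quad\mathscr F(\mu_n)\to\mathscr F(\mu).\tag{4.3}$$

Approximating disjoint Borel sets from inside by compact sets, we deduce from (F2) and (4.3) that $A\mapsto\mathscr F(\mu|_A)$ is countably additive. Its negative part is finite by (4.2).

### 4.2 The integrand

**Lemma 4.2 (Representation on densities).** *There is a Borel function $g_0:\Omega\times(0,\infty)\to(-\infty,\infty]$, nondecreasing and left-continuous in $c$, such that*

$$\mathscr F(c\mathcal L^d)=\int_{\{c>0\}}c\,g_0(x,c)\,dx\qquad\text{for }0\le c\in L^1(\Omega).\tag{4.4}$$

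*Proof.* For rational $q>0$, the Radon–Nikodym theorem gives $\mathscr F(q\mathcal L^d|_A)=\int_Aq\,G(x,q)\,dx$ for bounded Borel sets $A$. Here $G(\cdot,q)$ takes values in $(-\infty,\infty]$ and has locally integrable negative part.

Let $0<q'<q$ be rational, and let $G(\cdot,q)$ be bounded on $A$. Restrict $q\mathcal L^d|_A$ to finer and finer stripes of volume fraction $q'/q$. By (F1), $\int_AG(x,q')\,dx\le\int_AG(x,q)\,dx$. After a change on a null set, $G(x,\cdot)$ is therefore nondecreasing for every $x$. Define $g_0(x,c)=\sup_{q<c}G(x,q)$.

Suppose that $c$ takes values in $[1/n,n]$ on a bounded set and vanishes elsewhere. On this set choose rational-valued simple functions $c_j\uparrow c$ with $1/(2n)\le c_j<c$. Then (4.4) follows from (4.3), using monotone convergence for the positive parts and dominated convergence for the negative parts. Countable additivity gives the general case. ∎

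The measures supplied by (F3) might all be singular, so we must still exclude $g_0\equiv\infty$.

**Lemma 4.3 (Local upper bound).** *Every point of $\Omega^\circ$ has a neighborhood on which $g_0(\cdot,\kappa)$ is essentially bounded above for some $\kappa>0$.*

*Proof.* Call $A\subset\Omega$ *good* if there is $C$ such that, for all $x\in A$ and $0<r<1/C$, some measure $\alpha$ satisfies

$$\operatorname{supp}\alpha\subset B_{Cr}(x),\qquad\mathscr M(\alpha)=r^d,\qquad\mathscr F(\alpha)\le C\mathscr M(\alpha).$$

It suffices to check this with $\mathscr M(\alpha)\ge r^d/C$ in place of the equality. Indeed, rescale $r$, divide $\alpha$ by an integer using (4.2) to bring its mass into $[r^d,2r^d]$, and then apply (4.1).

Let $\mu\ne0$ have finite energy. By Besicovitch's differentiation theorem, the ratios of $\mathscr F(\mu|_{\overline B_r(x)})$ and of $r^d$ to $\mu(\overline B_r(x))$ have finite limits for $\mu$-a.e. $x$. By (F3), the singleton $\{x\}$ is thus good for a dense set of points $x$. Finite sets of such points are good as well.

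If $A$ is good and has diameter at most $1$, then the union of all segments with endpoints in $A$ is good. To see this, join the measures at $x_0,x_1\in A$, for the same $r$, by a geodesic satisfying (1.1). Its measures have energy at most $Cr^d$ and, by (2.2), mass at least $r^d/2$. By Lemma 2.2 they are supported within $O(r)$ of a point that runs through the whole segment.

Iterating $d$ times, we find that each point of $\Omega^\circ$ is interior to a good simplex. For a cube $Q$ in this simplex, add the measures belonging to the points of $Q\cap3Cr\mathbb Z^d$. Their supports are disjoint, and the sums converge to $\kappa\mathcal L^d|_Q$ with $\kappa=(3C)^{-d}$ as $r\downarrow0$. By (F1) and (F2), $\int_Qg_0(x,\kappa)\,dx\le C|Q|$. Since $Q$ is arbitrary, the claim follows. ∎

## 5 Test curves and regularity of the integrand

In this section $g_0:\Omega\times(0,\infty)\to(-\infty,\infty]$ is any Borel function that is nondecreasing and left-continuous in $c$. Let $g$ and $\bar g$ be its essential lower and upper limits in the joint variable $z=(x,c)$. They are lower and upper semicontinuous, respectively, and nondecreasing in $c$. Moreover, $g\le g_0\le\bar g$ a.e.

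### 5.1 Test curves

A *test curve* is a cone geodesic $(X,\gamma)$ in $\Omega^\circ$ together with functions $a,b>0$ on $[0,1]$ satisfying

$$\mathsf D^2a+4k^2a=0,\qquad\mathsf D^2b=0.$$

Necessarily $L<\pi/2$. We put $\delta=ab^{d-1}$, $c=\gamma^2/\delta$, and $z=(X,c)$. The factors $a$ and $b$ describe stretching along and across the direction of motion. Restrictions to subintervals are again test curves after an affine change of time.

**Lemma 5.1 (Realization by geodesics).** *For every test curve there are a ball $B$ around $X_0$ and smooth maps $(T_t,q_t)$ on $B$, with $(T_0,q_0)=(\mathrm{id},1)$ and each $T_t$ a diffeomorphism onto its image, such that*

$$T_t(X_0)=X_t,\qquad q_t(X_0)=\gamma_t/\gamma_0,\qquad\det DT_t(X_0)=\delta_t/\delta_0.$$

*For every finite measure $\alpha$ on $B$, the curve $(T_t,q_t)_\star\alpha$ is the only geodesic between its endpoints. The endpoints admit continuous potentials, independent of $\alpha$, with $\sigma_i(X_i)=(\gamma_{1-i}/\gamma_i)\cos L$.*

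*Proof.* Let $\mathbf e$ be the direction of motion, or any unit vector if $L=0$. Let $J_t$ be the matrix acting as $a_t/a_0$ on $\mathbf e$ and as $b_t/b_0$ on $\mathbf e^\perp$. Put $\ell(y)=-\log\cos|y|$ and $H=D^2\ell(X_1-X_0)$. The matrix $H$ is positive definite and commutes with $J_1$. Choose the quadratic polynomial $\varphi$ with

$$e^{2\varphi(X_0)}=\frac{\gamma_1}{\gamma_0}\cos L,\qquad\nabla\varphi(X_0)=\nabla\ell(X_1-X_0),\qquad D^2\varphi=H(J_1-I).$$

Define

$$\sigma_0=e^{2\varphi},\qquad T_1(x)=x+(\nabla\ell)^{-1}(\nabla\varphi(x)),\qquad q_1(x)=\frac{\sigma_0(x)}{\cos|T_1(x)-x|}.$$

Then $DT_1(X_0)=J_1$. For small $B$ we may therefore set $\sigma_1(T_1(x))=\cos^2|T_1(x)-x|/\sigma_0(x)$.

Since $HJ_1>0$, we can also make $x\mapsto\varphi(x)+\ell(y-x)$ strictly convex on $B$ for every $y\in T_1(B)$. Its minimum is at $T_1^{-1}(y)$. Hence $\sigma_0(x)\sigma_1(y)\ge\cos^2|x-y|$, with equality only if $y=T_1(x)$. By (2.3), the optimal plans are exactly those with $x_1=T_1(x_0)$ and $r_1=q_1(x_0)r_0$ outside $\{r_0=r_1=0\}$.

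Let $(T_t(x),q_t(x))$ be the cone geodesic from $(x,1)$ to $(T_1(x),q_1(x))$. Theorem 2.1 identifies every geodesic between the two endpoint measures with $(T_t,q_t)_\star\alpha$.

It remains to compute $M=D_xT_t$. With $\xi=\dot q/(2q)$ we have $\ddot T=-4\xi\dot T$ and $\dot\xi=\frac12|\dot T|^2-2\xi^2$. Thus $\omega=\nabla_x\xi-M^\top\dot T$ solves $\dot\omega=-4\xi\omega$. At $t=0$ we have $\xi=(\sigma_0-1)/2$ and $\dot T=\sigma_0\nabla\varphi$, so $\omega\equiv0$. Consequently,

$$\ddot M=-4\xi\dot M-4(\dot T\otimes\dot T)M.$$

At $X_0$ this reads $\mathsf D^2M+4k^2(\mathbf e\otimes\mathbf e)M=0$, with boundary values $I$ and $J_1$. Hence $M_t=J_t$. Shrinking $B$ makes all $T_t$ diffeomorphisms. ∎

We say that $g_0$ *passes the test* given by a test curve if, for $B$ small enough and all $(h,\theta)$ near $(0,1)\in\mathbb R^d\times\mathbb R$, the functions

$$e_t(x)=q_t^2\,g_0\big(T_t+h,\ \theta c_0q_t^2/\det DT_t\big)$$

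satisfy, for each $t\in(0,1)$,

$$e_t\le(1-t)e_0+te_1\qquad\text{a.e. in }B.\tag{5.1}$$

**Lemma 5.2 (A pointwise inequality).** *Suppose that $g_0$ passes all tests near a given test curve. If neither term on the right is $+\infty$, then*

$$\gamma_t^2\,\bar g(z_t)\le(1-t)\gamma_0^2\,g(z_0)+t\gamma_1^2\,\bar g(z_1).\tag{5.2}$$

*Proof.* We use the coordinates $(x,\log c)$, in which $(h,\theta)$ acts by a translation $\zeta$. By Fubini's theorem there are $x_n\to X_0$ at which (5.1) holds for a.e. small $\zeta$. Translations of $\arctan g_0$ are continuous in $L^1_{\rm loc}$. Passing to an a.e. convergent subsequence gives

$$\gamma_t^2g_0(z_t+\zeta)\le(1-t)\gamma_0^2g_0(z_0+\zeta)+t\gamma_1^2g_0(z_1+\zeta)\quad\text{for a.e. small }\zeta.\tag{5.3}$$

The same holds for every nearby test curve.

Take real numbers $m_0>g(z_0)$, $m_1>\bar g(z_1)$, and $m<\bar g(z_t)$. There are density points $z_0'$ of $\{g_0<m_0\}$ and $z_t'$ of $\{g_0>m\}$ arbitrarily close to $z_0$ and $z_t$. Solving the boundary value problems on $[0,t]$ and extending to $[0,1]$, we obtain a nearby test curve through these points with the same $\gamma_0$ and $\gamma_t$. Near its endpoint $z_1'$ we have $g_0<m_1$ a.e.

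A suitable small $\zeta$ in (5.3) gives $\gamma_t^2m\le(1-t)\gamma_0^2m_0+t(\gamma_1')^2m_1$. Let the perturbation tend to zero, and then let $m,m_0,m_1$ tend to their bounds. ∎

### 5.2 From short tests to the global condition

For $d\ge2$ and $k>0$, a test curve can satisfy (2.4) only infinitesimally. The next proposition passes from this local information to $(\mathrm N_0)$, also when the integrand takes infinite values.

**Proposition 5.3 (Local to global).** *Assume the following.*

- *(i) $g_0$ satisfies the conclusion of Lemma 4.3.*
- *(ii) $\liminf_{(x,c)\to(x_*,0)}c\,g(x,c)\ge0$ for every $x_*\in\Omega$.*
- *(iii) For every $x_*\in\Omega^\circ$ there is $\eta>0$ such that $g_0$ passes all tests with $X_0,X_1\in B_\eta(x_*)$ and $|\gamma_1/\gamma_0-1|<\eta$.*

*Then $E=cg$, with $E(\cdot,0)=0$, satisfies (E1), (E2), and $(\mathrm N_0)$. Moreover, $g(x,\cdot)=g_0(x,\cdot)$ for a.e. $x$.*

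*Proof.* By (ii) and monotonicity, $g>-\infty$ and $E$ is l.s.c. Property (E2) follows from (i).

*Step 1: The essential limits agree a.e.* Fix $x\in\Omega^\circ$ and $c>0$. Use (5.2) with $X=x$, $\gamma=b=1$, and $a$ affine from $1/c$ to a value so large that $\bar g(z_1)<\infty$. Letting $t\downarrow0$ gives

$$\bar g(x,c')\le g(x,c)\qquad\text{for }c'<c.$$

Thus $g(x,\cdot)$ and $\bar g(x,\cdot)$ differ at only countably many points, and $g=g_0=\bar g$ a.e. Both $g$ and $g_0$ are left-continuous in $c$, which proves the last assertion.

*Step 2: Strict supersolutions.* Let $(X,\gamma)$ be a cone geodesic in $\Omega^\circ$, and let $w\in C^2[0,1]$ be positive with $\mathsf D^2w+\frac4dk^2w<0$. Put $c=\gamma^2/w^d$ and $\bar e=\gamma^2\bar g(X,c)$. Assuming that $\bar e(0)$ and $\bar e(1)$ are finite, we claim that

$$\bar e(t)\le(1-t)\bar e(0)+t\bar e(1).\tag{5.4}$$

Near any $t_0\in(0,1)$, consider the test curve with the same $(X,\gamma)$ and with $a=b=w$ and $\mathsf Da=\mathsf Db=\mathsf Dw$ at $t_0$. The function $(ab^{d-1})^{1/d}$ agrees with $w$ to first order at $t_0$ and satisfies (2.4) there. It therefore exceeds $w$ in a punctured neighborhood of $t_0$. So the density $\tilde c$ of this test curve satisfies

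$$\tilde c(t_0)=c(t_0),\qquad\tilde c(t_0\pm\tau)<c(t_0\pm\tau)\quad\text{for small }\tau>0.\tag{5.5}$$

By (iii), inequality (5.2) applies on $[t_0-\tau,t_0+\tau]$, also after multiplying $\tilde c$ by a constant.

Let $\Theta$ be the set of $\theta\in(0,1]$ for which $\bar g(X,\theta c)$ is finite on $[0,1]$. It is a relatively open interval by upper semicontinuity, and it contains all small $\theta$ by (i). Put $\theta_*=\sup\Theta$. By (5.5), $\bar g(X,\theta_*\tilde c)$ is finite at $t_0\pm\tau$, and hence at $t_0$ by (5.2). Thus $\theta_*\in\Theta$, and so $\theta_*=1$.

The function $\bar e$ is therefore finite and upper semicontinuous. By (5.2) and (5.5), $2\bar e(t_0)\le\bar e(t_0-\tau)+\bar e(t_0+\tau)$ for every $t_0$ and all small $\tau$. If $\bar e$ minus its chord had a positive maximum, this would fail at the leftmost maximum point. This proves (5.4).

*Step 3: Passage to the limit.* Let $(X,\gamma)$ be a cone geodesic in $\Omega$, and let $w>0$ solve (2.4). Put $z=(X,\gamma^2/w^d)$, and suppose that $g(z_0)$ and $g(z_1)$ are finite. By Step 1, there are $z_i^n\to z_i$ in $\Omega^\circ\times(0,\infty)$ with $\bar g(z_i^n)\to g(z_i)$.

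Join their positions by the cone geodesic with endpoint radii $\gamma_0,\gamma_1$. Along it, solve $\mathsf D^2w^n+\frac4dk^2w^n=-1/n$ with the boundary values prescribed by $z_i^n$. Since $2L/\sqrt d<\pi$, we have $w^n\to w$ uniformly. Apply (5.4) and use $g\le\bar g$ and the lower semicontinuity of $g$. This gives the chord inequality for (3.2). Applying it on subintervals proves $(\mathrm N_0)$.

Finally, taking $X=x$ and $\gamma=1$ shows that the nonincreasing function $w\mapsto g(x,w^{-d})$ is convex. Hence $\delta\mapsto g(x,1/\delta)$ is convex, which means that $E(x,\cdot)$ is convex on $(0,\infty)$. Monotonicity of $g$ extends convexity to $c=0$. ∎

## 6 The main result on geodesic $\lambda$-convexity

**Theorem 6.1 (Classification).** *Let $\lambda\in\mathbb R$ and $\mathscr F:\mathcal M(\Omega)\to(-\infty,\infty]$. The following are equivalent.*

- *(a) $\mathscr F$ satisfies (F1)–(F3) and is weakly geodesically $\lambda$-convex.*
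- *(b) $\mathscr F$ satisfies (F1)–(F3) and is geodesically $\lambda$-convex.*
- *(c) $\mathscr F$ has the form (1.3) for an admissible $E$ satisfying $(\mathrm N_\lambda)$.*

*If $\mathscr F$ is given by an admissible integrand that is continuous or independent of $x$, then (a) holds if and only if this integrand itself satisfies $(\mathrm N_\lambda)$.*

By (2.2) we may take $\lambda=0$. Clearly (b) implies (a).

### 6.1 Sufficiency of the condition

*Proof of (c) ⇒ (b).* Lemma 3.2 gives (F1)–(F3). Fix a geodesic and $s\in(0,1)$, and use Theorem 2.1. Let $c_t$ be the density of $\mu_t$ in the sense of (3.1).

For $\mu_s$-a.e. $x\in\{q_0q_1>0\}$ we have

$$c_i(T_i(x))\ge q_i^2(x)c_s(x)/\delta_i(x),\qquad i=0,1,\tag{6.1}$$

where the right-hand side means $\infty$ if $c_s=\infty$ or $\delta_i=0$. Indeed, $T_i$ maps these two exceptional sets to Lebesgue null sets, on which $c_i=\infty$ holds $\mu_i$-a.e. Up to a null set, the remainder is a countable union of sets on which $T_i$ is bi-Lipschitz. On each of them, (6.1) follows from the change of variables formula, because the transported measure is at most $\mu_i$.

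Apply Lemma 3.5(2) with $(X,\gamma)=(T(x),q(x))$ and $w=(\delta/c_s(x))^{1/d}$, taking $w\equiv0$ if $c_s(x)=\infty$. With (6.1), this gives

$$g(x,c_s)\le(1-s)q_0^2\,g(T_0,c_0\circ T_0)+sq_1^2\,g(T_1,c_1\circ T_1).\tag{6.2}$$

On $\{q_0=0\}$ we have $T_1=\mathrm{id}$ and $q_1=1/s$, so $c_1\ge c_s/s^2$ holds $\mu_s$-a.e. there. Lemma 3.5(1) gives (6.2), with the first term read as zero. The set $\{q_1=0\}$ is symmetric. Integrating (6.2) against $\mu_s$ and using (3.1) proves (1.1). All negative parts are integrable by (E3). ∎

### 6.2 Necessity of the condition

*Proof of (a) ⇒ (c).* Let $g_0$ be given by Lemma 4.2, with essential limits $g$ and $\bar g$. We check the assumptions of Proposition 5.3. Assumption (i) is Lemma 4.3.

*Step 1: All tests are passed.* For a Borel set $A\subset B$, translate the geodesic $(T_t,q_t)_\star(\theta c_0\mathcal L^d|_A)$ by $h$. It is the only geodesic between its endpoints, and its energy is $\theta c_0\int_Ae_t\,dx$. Since $A$ is arbitrary, (1.1) gives (5.1). Thus (iii) holds, and (5.2) is available for every test curve.

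*Step 2: Assumption (ii).* Suppose that $c_ng(x_n,c_n)<-\epsilon$ with $x_n\to x_*$, $c_n\to0$, and $\epsilon>0$. By the definition of $g$, we may take $x_n\in\Omega^\circ$. Choose a ball $U\subset\Omega^\circ\cap B_{1/2}(x_*)$ on which $\bar g(\cdot,\kappa)\le M$ for some $\kappa,M>0$.

For $y\in U$, use the test curve from $x_n$ to $y$ with $\gamma_0=\gamma_1=1$, $b=1$, and $a_0=a_1=1/c_n$. At time $1/2$ its position is $(x_n+y)/2$, its radius is $\cos(L/2)$, and its density is $\hat c=c_n\cos^2(L/2)\cos L$. For large $n$, (5.2) gives

$$\hat c\,\bar g\Big(\frac{x_n+y}2,\hat c\Big)\le\frac{\cos L}2(-\epsilon+Mc_n)\le-\frac\epsilon8.$$

By left-continuity of $g_0$, we have $g_0(x,\cdot)\le\bar g(x,\cdot)$ for a.e. $x$. The densities $\hat c\le c_n$ on $(x_n+U)/2$ thus define measures that tend to $0$ and have energy at most $-2^{-d-3}\epsilon|U|$. This contradicts (F1).

*Step 3: Admissibility.* By Proposition 5.3, $E=cg$ satisfies (E1), (E2), and $(\mathrm N_0)$, and it represents $\mathscr F$ on densities. With $C>0$ from (4.2), put

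$$\psi(x)=\sup_{c\ge0}\big(-E(x,c)-Cc\big).$$

This is finite because $E'_\infty\ge0$ by Lemma 3.5(1). It suffices to take the supremum over rational $c$. On a bounded set, let $c(x)$ maximize the expression among finitely many rationals including $0$. By (4.2), the maximum has integral at most $C$. Monotone convergence gives $\int\psi\le C$, which proves (E3).

*Step 4: Singular measures.* Both $\mathscr F$ and $\mathscr E$ are now l.s.c. and weakly geodesically convex, and they agree on absolutely continuous measures. Let $\mu_0$ be the measure from Lemma 3.2. If $\mathscr F(\mu_1)<\infty$, choose a geodesic from $\mu_0$ to $\mu_1$ satisfying (1.1). By (2.5),

$$\mathscr E(\mu_1)\le\liminf_{t\uparrow1}\mathscr E(\mu_t)=\liminf_{t\uparrow1}\mathscr F(\mu_t)\le\mathscr F(\mu_1).$$

Exchanging the two functionals gives $\mathscr F=\mathscr E$.

For the last assertion of the theorem, take $g_0$ to be the given integrand divided by $c$. If that integrand is continuous or independent of $x$, then $g_0$ equals its essential lower limit. ∎

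**Corollary 6.2 (No derivative terms).** *Let $\mathscr F$ satisfy (F1)–(F3). If every density of finite energy lies in $BV_{\rm loc}(\Omega^\circ)$, then $\mathscr F$ is not weakly geodesically $\lambda$-convex for any $\lambda$.*

*Proof.* Otherwise Lemmas 4.2 and 4.3 would give $\kappa\mathbf 1_A$ finite energy for every Borel subset $A$ of some ball, including sets of infinite perimeter. ∎

For example, adding a continuous real-valued internal energy cannot make the total variation, the Dirichlet energy, or the Fisher information semiconvex, in any dimension.

**Remark 6.3 (The assumptions are needed).** Each of the following functionals is geodesically convex, violates exactly one of (F1)–(F3), and hence is not of the form (c).

- The convex indicator of the absolutely continuous measures violates (F1).
- The functional $\mathscr M^2$ violates (F2).
- The convex indicator of a ray $\{r\mu_*:r\ge0\}$ with $\operatorname{supp}\mu_*=\Omega$ violates (F3).

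## 7 Geodesic convexity for the spherical distance

By [LM19, Thms. 2.7, 3.4], $(\mathcal M(\Omega),\mathsf{HK})$ is the metric cone over $(\mathcal P(\Omega),\mathsf{SHK})$. For $\mu_i=m_i\nu_i$ with $m_i>0$ and $\nu_i\in\mathcal P(\Omega)$,

$$\mathsf{HK}^2(\mu_0,\mu_1)=m_0+m_1-2\sqrt{m_0m_1}\cos\mathsf{SHK}(\nu_0,\nu_1).\tag{7.1}$$

The spherical geodesics from $\nu_0$ to $\nu_1$ are the normalizations $\mu_t/m_t$, with $m_t=\mathscr M(\mu_t)$, of the geodesics from $\mu_0$ to $\mu_1$. Their constant-speed parameter is proportional to $\int_0^tm_\tau^{-1}\,d\tau$.

**Theorem 7.1 (Exact criterion on the sphere).** *Let $E$ be admissible, and let $\mathscr E$ be finite at two distinct probability measures. Put $V^*=\sup_\Omega E'_\infty$. For $\lambda\in\mathbb R$, the following are equivalent.*

- *(a) $\mathscr E$ is weakly geodesically $\lambda$-convex on $(\mathcal P(\Omega),\mathsf{SHK})$.*
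- *(b) $\mathscr E$ is geodesically $\lambda$-convex on $(\mathcal P(\Omega),\mathsf{SHK})$.*
- *(c) $V^*<\infty$, and $\mathscr E$ is geodesically $(\lambda+2V^*)$-convex on $(\mathcal M(\Omega),\mathsf{HK})$.*

*Proof.* Clearly (b) implies (a).

*Step 1: (c) implies (b).* This is the comparison of chords and arcs used in [Las26, Sec. 3]. The functional $\mathscr G=\mathscr E-V^*\mathscr M$ is finite and $\lambda$-convex for $\mathsf{HK}$. Its integrand is nonincreasing in $c$, so $\mathscr G(\mu/m)\le\mathscr G(\mu)$ for $0<m\le1$.

The midpoint of a spherical geodesic is the normalization of an $\mathsf{HK}$ midpoint of mass at most $1$. Along a spherical geodesic of length $R$, the function $f(t)=\mathscr G(\nu_t)$ therefore satisfies

$$f(t+\tau)-2f(t)+f(t-\tau)\ge\lambda\sin^2(R\tau).$$

Summing on the grids $\tau=1/n$ and letting $n\to\infty$ gives the $\lambda$-convexity inequality at rational times. Lower semicontinuity gives it at all times.

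For the remaining steps assume (a).

*Step 2: The recession slope is bounded.* Take the maximum of the two given probability measures and the measure from Lemma 3.2. This gives a measure $\mu$ of finite energy, full support, and mass greater than $1$. Choose $x_*\in\Omega^\circ$ that is not an atom of $\mu$, and $\eta>0$ so small that $K=\Omega\setminus B_\eta(x_*)$ satisfies $\mu(K)\ge1$.

Choose distinct measures $\alpha_0,\alpha_1$ of finite energy and equal mass $\epsilon<1$, supported in $B_r(x_*)$. Their potentials are $1+O(r)$ by Lemma 2.2. Extend both by $1$ on $K$. For small $r$, the potential inequality is strict between $B_r(x_*)$ and $K$. By (2.3) and Theorem 2.1, for any $\nu$ on $K$ of mass $1-\epsilon$, every geodesic from $\alpha_0+\nu$ to $\alpha_1+\nu$ has the form $\alpha_t+\nu$. Its midpoint has mass

$$m=1-\tfrac14\mathsf{HK}^2(\alpha_0,\alpha_1)<1.$$

Apply (a) at the midpoint, and bound $\mathscr E(\alpha_{1/2}/m)$ from below by (E3). If $\mathscr E(\nu)<\infty$, we obtain

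$$\mathscr E(\nu)/m\le\mathscr E(\nu/m)\le\mathscr E(\nu)+C,$$

with $C$ independent of $\nu$. The first inequality is monotonicity of $g$. Thus $\nu/m$ has finite energy, and $\mathscr E(\nu)\le C':=Cm/(1-m)$.

Start from $\nu=(1-\epsilon)\mu|_K/\mu(K)$, and let $A\subset K$ satisfy $\mu(A)>0$. Multiply the part on $A$ by a factor in $[1,1/m]$ and scale down the rest to preserve the mass. The result is at most $\nu/m$, so it has finite energy. After finitely many such steps we reach $(1-\epsilon)\mu|_A/\mu(A)$, whose energy is therefore at most $C'$.

Shrinking $A$ to a point and using lower semicontinuity gives $(1-\epsilon)E'_\infty\le C'$ on $\Omega\setminus\overline B_\eta(x_*)$. Repeating the argument with a disjoint ball proves $V^*<\infty$.

*Step 3: Short tests.* Fix $\Lambda<\lambda+2V^*$ and $x_*\in\Omega^\circ$. Since $E'_\infty$ is l.s.c., there is $y\ne x_*$ with $\lambda+2E'_\infty(y)>\Lambda$. Consider a test curve with $X_0,X_1$ close to $x_*$ and $\gamma_1/\gamma_0$ close to $1$. For small $B$, its potentials are close to $1$.

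For a ball $A\subset B$ of volume $\epsilon$, let $\alpha_t$ be the translate by a small $h$ of $(T_t,q_t)_\star(\theta c_0\mathcal L^d|_A)$. Extend the translated potentials by $\sigma_i(y)=1$. As in Step 2, $\alpha_t+\delta_y$ is the only geodesic between its endpoints, where $\delta_y$ is the Dirac mass.

Its mass is $m_t=1+O(\epsilon)$. Its normalization thus has spherical parameter $t+O(\epsilon)$ and, by (7.1), squared length $\mathsf{HK}^2(\alpha_0,\alpha_1)+O(\epsilon^2)$. By Step 2, $E$ is locally bounded. Being convex in $c$, it is locally Lipschitz in $c>0$, uniformly for bounded $x$. Hence

$$\mathscr E\Big(\frac{\alpha_t+\delta_y}{m_t}\Big)=E'_\infty(y)+\mathscr E(\alpha_t)-E'_\infty(y)\mathscr M(\alpha_t)+O(\epsilon^2).$$

By (a) and (2.2), the functional $\mathscr E-(E'_\infty(y)+\lambda/2)\mathscr M$ satisfies the chord inequality along $\alpha_t$ up to an error $O(\epsilon^2)$. Since $\mathscr M$ is convex, so does $\mathscr E-\frac\Lambda2\mathscr M$. Divide by $\epsilon$ and apply Lebesgue's differentiation theorem. This shows that $g_0=E/c-\Lambda/2$ passes the test.

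*Step 4: Conclusion.* Proposition 5.3 applies to $g_0$. Assumption (i) follows from Step 2, (ii) from lower semicontinuity of $E$, and (iii) from Step 3.

Let $\widehat E/c$ be the essential lower limit of $E/c$. Then $\widehat E\ge E$ is admissible and satisfies $(\mathrm N_\Lambda)$ for all $\Lambda<\lambda+2V^*$. By Theorem 6.1, its energy $\widehat{\mathscr E}$ is $(\lambda+2V^*)$-convex for $\mathsf{HK}$. It agrees with $\mathscr E$ on densities.

It remains to compare the recession slopes. Join an absolutely continuous probability measure of full support to $\delta_y$ by a spherical geodesic $(\nu_t)$ as in (a). By (2.5),

$$E'_\infty(y)\le\widehat E'_\infty(y)\le\liminf_{t\uparrow1}\mathscr E(\nu_t)\le E'_\infty(y)\qquad\text{for every }y\in\Omega.$$

Thus $\widehat{\mathscr E}=\mathscr E$, which proves (c). ∎

For integrands independent of $x$, the answer to the question of [LM26] is therefore explicit: $\mathscr E$ is $\lambda$-convex for $\mathsf{SHK}$ exactly when $E'_\infty<\infty$ and (1.2) holds with $\lambda+2E'_\infty$ in place of $\lambda$. The size of $\Omega$ plays no role.

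**Remark 7.2.** On the sphere, (F1)–(F3) do not force the integral form. Let $\operatorname{diam}\Omega<\pi/2$, and let $\mathscr F$ be the convex indicator of the finite sums of unit Dirac masses. It satisfies (F1)–(F3), and its domain in $\mathcal P(\Omega)$ is the geodesically convex set $\{\delta_x:x\in\Omega\}$. An internal energy that is finite on this set is also finite on its linear convex combinations, whereas $\mathscr F$ is not.
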